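\documentclass[aps,prl,twocolumn,amsmath,amssymb,showpacs]{revtex4}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Universal Statistics of Network Losses under Long-Memory Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study data losses in a single finite buffer of a packet-switched
network when the traffic need not be Markovian or Gaussian and has a
Hurst exponent $\frac12\le H<1$. At and above the congestion threshold
we prove that all correlation functions of the losses factorize, up to
constants, into two-point functions, uniformly in the buffer size, the
load and the time lags. In the critical regime all moments of the losses
have universal amplitudes. The compressibility grows as $N^H$ with the
observation time $N$. The normalized correlation of losses a time $M$
apart tends to an explicit function with the tail
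$\frac12H(1+H)(N/M)^{1-H}$. The known critical laws for random walks are
the case $H=\frac12$.
\end{abstract}

\pacs{64.60.Ht, 05.40.Fb, 89.20.Hh, 89.75.Hc}

\maketitle

The robustness of complex networks is most often studied by deleting
nodes or links and asking what remains connected
\cite{Albert:02,Albert:00}. A communication network can also fail with
all its links intact. An overloaded router discards data, and the
congestion may spread to other routers \cite{Moreno:03}. The damage
depends on how the losses cluster in time as well as on their average.

Yurkevich, Lerner, Stepanenko and Constantinou \cite{YLSC} described
this clustering by treating the queue in one buffer as a random walk
between two walls. At the congestion threshold they found that the
variance-to-mean ratio of the losses in a time $N$ grows as $N^{1/2}$,
and that losses a time $M$ apart have correlations proportional to
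$(N/M)^{1/2}$. A continuum version \cite{SCYL} gave all the moments and
the distribution of losses, and the model was later embedded in
heterogeneous networks \cite{SYCL}. The long-time variance for Brownian
input had been found in queueing theory \cite{BW}. These solutions rely
on the Markov property: each overflow erases the past, so that
correlation functions are products of return probabilities.

Measured traffic, however, has long memory, with fluctuations growing as
$n^H$, $H>\frac12$ \cite{Leland:94}. For such traffic much is known
about overflow probabilities and the mean loss rate
\cite{Norros:95,Kim:01}. A related problem is the probability that
fractional Brownian motion (FBM) stays below one barrier. It decays with
the exponent $1-H$ \cite{Molchan:99,AGP}, and the set of record times
has dimension $H$ \cite{Benigni}. Sharp asymptotics of this probability
were obtained very recently by Gaussian methods \cite{Monch,HN}. These
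results suggest which exponents to expect, but they do not give the
correlations of losses in a finite buffer. To our knowledge these have
not been derived for long-memory traffic.

In this Letter we derive the critical loss statistics without the Markov
property, for traffic with an arbitrary noise distribution having finite
moments. We show that the product form of all correlation functions
survives up to constant factors [Eq.~(\ref{main})], that all moments of
the losses have amplitudes depending only on $H$ [Eq.~(\ref{univ})], and
that the temporal correlation function has an explicit limit with no
parameter other than $H$ [Eq.~(\ref{R2})]. There is no transfer matrix to
diagonalize here. We use instead the fact that more traffic can only
cause more loss.

Let $\ell_n$ be the queue length, $L$ the buffer capacity and $\xi_n$
the data arriving at step $n$ minus the service capacity. The queue and
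the amount $x_n$ of discarded data obey
\begin{equation}\label{model}
\begin{aligned}
 \ell_n&=\min\{L,\max\{0,\ell_{n-1}+\xi_n\}\}\,,\\
 x_n&=(\ell_{n-1}+\xi_n-L)_+\,,
\end{aligned}
\end{equation}
where $z_+=\max\{z,0\}$. We call $y_n=L-\ell_n$ the free space, and we
call a step idle if $\ell_{n-1}+\xi_n<0$. The traffic is
\begin{equation}\label{traffic}
 \xi_n=\mu+\sum_{k\ge0}a_k\varepsilon_{n-k}\,,\qquad
 1=a_0\ge a_1\ge\dots\ge0\,.
\end{equation}
The $\varepsilon_i$ are independent and identically distributed, with
zero mean, unit variance and all moments finite. With
$A_n=a_0+\dots+a_{n-1}$, we assume that for some $K$ and
$0\le d<\frac12$
\begin{equation}\label{kernel}
 A_m\le K(m/n)^dA_n\qquad(m\ge n\ge1)\,.
\end{equation}
This allows any summable nonincreasing kernel. It also allows the
long-memory kernels $a_k\sim k^{H-3/2}$, such as that of fractional
ARIMA traffic \cite{Hosking:81}. Up to units, the model of
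Ref.~\cite{YLSC} has $a_k=\delta_{k0}$ and two-valued $\varepsilon_i$.
We take $\mu\ge0$, which covers the critical point $\mu=0$ and the whole
congested side.

The stationary queue is the monotone limit of queues started empty in
the remote past \cite{Loynes:62}. It is unique, because two queues with
the same input merge during any interval whose net input exceeds $L$.
Both $\ell_n$ and $x_n$ are increasing functions of every
$\varepsilon_i$ (``increasing'' is meant in the weak sense). We will use
the Harris inequality \cite{Harris:60}: nonnegative increasing functions
$f,g$ of independent variables satisfy $\av{fg}\ge\av f\av g$.

The quantities of interest are the mean loss rate $\rho=\av{x_0}$ and
the loss in a window, $\cL_N(M)=x_{M+1}+\dots+x_{M+N}$, with
$\cL_N\equiv\cL_N(0)$. Following Ref.~\cite{YLSC}, we put
$\delta\cL_N=\cL_N-\rho N$ and define the compressibility and the
temporal correlation function by
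\begin{equation*}
 \chi_N=\frac{\av{\delta\cL_N^2}}{\rho N}\,,\quad
 R_2(N,M)=\frac{\av{\delta\cL_N(0)\,\delta\cL_N(M)}}
 {\av{\delta\cL_N^2}}\,.
\end{equation*}
Below, $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means that also
$g\lesssim f$. The positive constants $C,c$ depend only on $K$, $d$, the
moments of $\varepsilon$ and the order of the moment being estimated.
They never depend on $L$, $\mu$ or the times. We write
$\|f\|_m=\av{|f|^m}^{1/m}$.

We begin with the walk without walls. Let $S_n=\xi_1+\dots+\xi_n$,
$X_n=S_n-\mu n$ and $\sigma_n^2=\av{X_n^2}$, and assume $L\ge\sigma_1$.
A hat denotes the running maximum, $\hat S_n=\max_{0\le k\le n}S_k$, and
$S(I)$, $X(I)$ are increments over an interval $I$. The coefficient of
$\varepsilon_i$ in $X_n$ is $A_{n-i+1}$ for $1\le i\le n$, and is at
most $\min\{A_n,na_k\}$ for $i=-k\le0$. Since $a_k\le A_k/k$ and
$A_{\lceil n/2\rceil}\ge A_n/2$, Eq.~(\ref{kernel}) gives, for $m\ge n$,
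\begin{equation}\label{sigma}
 \sigma_n\asymp\sqrt n\,A_n\,,\qquad
 \Bigl(\frac mn\Bigr)^{\frac12}\lesssim\frac{\sigma_m}{\sigma_n}
 \lesssim\Bigl(\frac mn\Bigr)^{\frac12+d}.
\end{equation}
Any linear combination $Y$ of the $\varepsilon_i$ has
$\|Y\|_4\lesssim\|Y\|_2$. It follows that
\begin{equation}\label{max}
 \bigl\|\max_{k\le n}|X_k|\bigr\|_4\lesssim\sigma_n\,,\qquad
 \Pr(X_n\ge c\sigma_n)\ge c\,.
\end{equation}
For the first bound, split $(0,k]$ into dyadic blocks. The largest
increment over a block of length $2^i$ has norm
$\lesssim(n/2^i)^{1/4}\sigma_{2^i}\lesssim\sigma_n(2^i/n)^{1/4}$, and we
sum over $2^i\le n$. The second bound is the Paley--Zygmund inequality
for $(X_n)_+$, whose mean is $\av{|X_n|}/2\gtrsim\sigma_n$.

For $j\ge1$ we split $\xi_j=\mu+u_j+v_j$. Here
$v_j=\sum_{k\ge0}a_{j+k}\varepsilon_{-k}$ is the drift inherited from
the past, and $u_j$ depends only on $\varepsilon_1,\dots,\varepsilon_j$.
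Their partial sums $V_n$ and $U_n$ are independent. Their increments
have smaller variances than those of $X_n$, so they obey the first bound
in Eq.~(\ref{max}) on every interval.

The walls enter through the pathwise relations
\begin{gather}
 (\hat S_n-y_0)_+\le\cL_n\le(\hat S_n-y_0)_++\cL^e_n\,,\label{path}\\
 \cL^e_n=\max\sum\nolimits_I\,[S(I)-L]\,.\label{tv}
\end{gather}
Here $\cL^e_n$ is the loss of a queue that starts empty, and the maximum
is over all families (possibly empty) of disjoint intervals in $(0,n]$.
To see Eq.~(\ref{path}), note that $(\hat S_n-y_0)_+$ is the loss
without the lower wall. The queue ignores that wall until its first idle
step, and from then on it coincides with the queue started empty. To see
Eq.~(\ref{tv}), note that the loss in any $I$ is at least $S(I)-L$.
Equality holds when $I$ runs from time $0$ or an idle step to the last
overflow before the next idle step (or time $n$). Expression (\ref{tv})
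is known as the upward truncated variation \cite{Loch}.

The effect of the lower wall is controlled by the following bound, valid
for any random variable $G\ge0$:
\begin{equation}\label{empty}
 \av{\cL^e_nG}\lesssim
 \bigl[(\mu n-L/2)_++\sigma_n^3/L^2\bigr]\,\|G\|_4\,.
\end{equation}
Indeed, each $I$ is a union of dyadic blocks, at most two of each length
$2^i$. Choose thresholds $L_i=cL(2^i/n)^{1/8}$ with $2\sum_iL_i\le L/2$.
As $(z-L_i)_+\le|z|^3/L_i^2$, Eq.~(\ref{tv}) gives
$\cL^e_n\le(\mu n-L/2)_++\sum_B|X(B)|^3/L_{i(B)}^2$, where the sum is
over all dyadic blocks $B\subset(0,n]$. By H\"older's inequality, the
blocks of length $2^i$ contribute
$\lesssim(2^i/n)^{1/4}\sigma_n^3L^{-2}\|G\|_4$, which is summable.

Let $N_L$ be the largest $n$ with $\sigma_n\le L$, so that
$\sigma_{N_L}\asymp L$. The mean loss rate is then
\begin{equation}\label{mean}
 \rho\asymp\mu+L/N_L\,.
\end{equation}
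The upper bound is Eqs.~(\ref{path}) and (\ref{empty}) with $n=N_L$. For
the lower bound, $\rho\ge\mu$ by conservation of data, and
$\rho n\ge\av{(X_n-L)_+}\gtrsim L$ when $n$ is a large enough fixed
multiple of $N_L$.

To go beyond the mean we need to know what the noise looks like just
before a loss. A loss may be a very rare event. We show that it
nevertheless changes the noise on each time scale only by an amount
comparable to its ordinary fluctuation. Let
\begin{equation*}
 W_k(t)=\max_{0\le i\le k}
 |\varepsilon_t+\varepsilon_{t-1}+\dots+\varepsilon_{t-i+1}|\,,
\end{equation*}
with $W_0=0$. Then for all $k\ge1$ and each $m\ge0$
\begin{equation}\label{palm}
 \av{x_t\,W_k(t)^m}\lesssim\rho\,k^{m/2}\,.
\end{equation}
Put $n=\min\{k,N_L\}$ and $G=\max_{n<t\le2n}W_k(t)^m$. Doob's inequality
gives $\|G\|_4\lesssim k^{m/2}$. By stationarity the left side of
Eq.~(\ref{palm}) is at most $\av{\cL_{2n}G}/n$, and we apply
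Eq.~(\ref{path}). The term with $\cL^e_{2n}$ has the required size by
Eqs.~(\ref{empty}) and (\ref{mean}). If $k>N_L$, so has the other term,
because $\|\hat S_{2n}\|_2\lesssim\mu n+L\asymp\rho n$.

If $k\le N_L$, then $G$ depends only on
$\varepsilon_1,\dots,\varepsilon_{2n}$. Write
$\hat S_{2n}\le\hat U_{2n}+Y$, where $Y=\max_{0\le t\le2n}(V_t+\mu t)$.
Averaging over the past first, we get
\begin{equation*}
 \av{(\hat S_{2n}-y_0)_+G}\le\av{h(\hat U_{2n})\,G},\quad
 h(z)=\av{(z+Y-y_0)_+}.
\end{equation*}
For $z\ge0$ and $T\ge2n$ consider the event $S_T-Y\ge z$. It is
increasing, since each $S_T-V_t$ has nonnegative coefficients. It
contains the event $X_T-\hat V_{2n}\ge z$. By Eqs.~(\ref{sigma}) and
(\ref{max}), its probability is therefore at least $c$ for some
$T\asymp n(1+z/\sigma_n)^2$. On this event $\cL_T\ge(z+Y-y_0)_+$, and
the right side is also increasing. The Harris inequality gives
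$\rho T\ge c\,h(z)$. Thus $h(z)\lesssim\rho n(1+z/\sigma_n)^2$, and
H\"older's inequality completes the proof of Eq.~(\ref{palm}).

The same variables control the inherited drift. Summation by parts gives
$|v_j|\le\Theta_j$ for $j\ge0$, where $v_0=\xi_0-\mu$ and
\begin{align}
 \Theta_j&=\sum_{k\ge1}(a_{j+k-1}-a_{j+k})\,W_k(0)\notag\\
 &=\sum_{k\ge1}a_{j+k-1}\,[W_k(0)-W_{k-1}(0)]\,.\label{theta}
\end{align}
The second form shows that $\Theta_j$ is nonincreasing in $j$. The
memory of the past over $n$ steps is measured by
\begin{equation*}
 \Xi_n=(\Theta_1+\dots+\Theta_n)/\sigma_n\,.
\end{equation*}
By Eqs.~(\ref{kernel}) and (\ref{sigma}),
$\sum_ka_{j+k-1}/\sqrt k\lesssim\sigma_j/j$ for $j\ge1$, and
$\sum_{j\le n}\sigma_j/j\lesssim\sigma_n$. Minkowski's inequality then
has the following consequence. If $W_k(0)/\sqrt k$ has an $m$th moment
bounded uniformly in $k$ under some measure, then so do $\Theta_0$ and
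$\Xi_n$, uniformly in $n$.

We can now replace the Markov property. Define
$\varphi_n=\rho+\sigma_n/n$. For any given past
$\{\varepsilon_i\}_{i\le0}$ and $1\le k\le n$, we claim that
\begin{equation}\label{cond}
 \av{x_nW_k(n)^m\,|\,\text{past}}\lesssim
 \varphi_n\,(1+\Xi_n)\,k^{m/2}\,.
\end{equation}
We compare the queue with a second, stationary one, marked by primes. It
has the same $\varepsilon_1,\dots,\varepsilon_n$, an independent past,
and the larger mean input $\mu+\nu$, where
$\nu=(\Xi_n+2C_1)\sigma_n/n$ and $C_1\ge1$ is a constant.

Looking back to the last overflow of the second queue, we have
$y_0'\le\sup_{l\ge0}\{-X'((-l,0])-l\sigma_n/n\}$. Apply Chebyshev's
inequality to the ranges $l\le n$ and $2^in<l\le2^{i+1}n$. This gives
$\Pr(y_0'>C_1\sigma_n)\lesssim\sum_{i\ge0}2^{i(1+2d)}/(C_1+2^i)^2$, which
is small for large $C_1$. We can thus fix $C_1$ so that, with
probability at least $\frac12$, the primed past has
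$y_0'\le C_1\sigma_n$ and $\Xi_n'\le C_1$.

For such a past, $\xi_j-\xi_j'\le e_j\equiv\Theta_j+\Theta_j'-\nu$.
The $e_j$ are nonincreasing and $e_1+\dots+e_n\le-C_1\sigma_n$, so every
sum $e_j+\dots+e_n$ is negative. Hence the recursion
$D_j=(D_{j-1}+e_j)_+$ with $D_0=C_1\sigma_n$ ends at $D_n=0$. Both maps
in Eq.~(\ref{model}) are increasing and 1-Lipschitz, so by induction
$\ell_j-\ell_j'\le D_j$ and $x_j-x_j'\le D_j$. Therefore $x_n\le x_n'$
for all values of $\varepsilon_1,\dots,\varepsilon_n$. The left side of
Eq.~(\ref{cond}) is then at most $2\av{x_n'W_k(n)^m}$, and
Eqs.~(\ref{mean}) and (\ref{palm}) for the primed queue prove the claim.

This leads to our first main result. For every $q\ge1$, all
$L\ge\sigma_1$ and $\mu\ge0$, and all times $t_0<t_1<\dots<t_q$,
\begin{equation}\label{main}
 \av{x_{t_0}x_{t_1}\cdots x_{t_q}}\asymp
 \rho\prod_{i=1}^q
 \Bigl(\rho+\frac{\sigma_{t_i-t_{i-1}}}{t_i-t_{i-1}}\Bigr).
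\end{equation}
For the upper bound, let $\Pi_q=x_{t_0}\cdots x_{t_q}$ and let $\Phi_q$
be the right side of Eq.~(\ref{main}). We show by induction that
$\av{\Pi_qW_k(t_q)^m}\lesssim\Phi_qk^{m/2}$ for all $k$ and $m$. The
case $q=0$ is Eq.~(\ref{palm}). For the next step put $t_q=0$ and
$t_{q+1}=n$. Since $W_k(n)\le W_{\min\{k,n\}}(n)+W_k(0)$,
Eq.~(\ref{cond}) gives
\begin{equation*}
 \av{\Pi_{q+1}W_k(n)^m}\lesssim
 \varphi_n\av{\Pi_q(1+\Xi_n)\bigl[k^{m/2}+W_k(0)^m\bigr]}.
\end{equation*}
By the induction hypothesis, $W_k(0)/\sqrt k$ and hence $\Xi_n$ have
bounded moments under the weight $\Pi_q/\Phi_q$. The Cauchy--Schwarz
inequality completes the step. Coinciding times can be included in this
upper bound, with $\varphi_0\equiv\varphi_1$, by using
$x_0\le\mu+\Theta_0$.

For the lower bound, note that the buffer is full after a loss. In
$\Pi_q$ we may therefore replace each $x_{t_i}$, $i\ge1$, by the loss of
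a queue restarted full at $t_{i-1}$. All factors are increasing, so
\begin{equation}\label{lower}
 \av{\Pi_q}\ge\rho\prod\nolimits_if_{t_i-t_{i-1}}\,,
\end{equation}
where $f_n$ is the mean loss at step $n$ of a queue that is full at time
$0$. A full start gives the longest queue. Hence $f_n\ge\rho$ and, by
stationarity of the traffic, $f_n$ is nonincreasing. Removing the lower
wall and the drift $\mu$ only reduces the loss, so
$f_n\ge\langle\hat X_n-\hat X_{n-1}\rangle$. (Such increments of the
mean maximum also underlie the persistence bounds of Ref.~\cite{AGP}.)
For a large fixed integer $b$, Eqs.~(\ref{sigma}) and (\ref{max}) give
$bnf_n\ge\langle\hat X_{bn}-\hat X_n\rangle\gtrsim\sigma_n$. Thus
$f_n\gtrsim\varphi_n$, and Eq.~(\ref{main}) is proved.

For the loss in a window we obtain, for all $N$ and $q\ge1$,
\begin{equation}\label{mom}
\begin{aligned}
 \av{\cL_N^q}&\asymp\rho N(\sigma_N+\rho N)^{q-1}\,,\\
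 \Pr(\cL_N>0)&\asymp\min\{1,\rho N/\sigma_N\}\,.
\end{aligned}
\end{equation}
The upper bound on the moments is the sum of Eq.~(\ref{main}) over the
times. If $\cL_N>0$, the buffer is full at some $t\le N$, so
$\cL_{bN}\ge(X_{bN}-\hat X_N)_+$. The right side is increasing and has
mean $\gtrsim\sigma_N$ for large fixed $b$. The Harris inequality then
gives $\rho N\gtrsim\sigma_N\Pr(\cL_N>0)$. Both lower bounds follow from
these upper bounds and H\"older's inequality,
$(\rho N)^q\le\av{\cL_N^q}\Pr(\cL_N>0)^{q-1}$.

The critical regime is $\rho N\ll\sigma_N$. When $\sigma_n\asymp n^H$ it
reads $N\ll N_0$, where
\begin{equation*}
 \rho\asymp\mu+L^{1-1/H}\,,\qquad
 N_0=\min\{L^{1/H},\mu^{-1/(1-H)}\}\,.
\end{equation*}
In this regime a window rarely contains a loss, but when it does the
loss is of order $\sigma_N$. If $N\le M$ and $\rho M/\sigma_M$ is below
a small constant, Eqs.~(\ref{main}) and (\ref{mom}) give
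\begin{equation}\label{orders}
 \chi_N\asymp\sigma_N\,,\qquad
 R_2(N,M)\asymp\frac{N\sigma_M}{M\sigma_N}\,.
\end{equation}
For $\sigma_n\asymp n^H$ these are $N^H$ and $(N/M)^{1-H}$, with no
logarithmic corrections.

We now show that the amplitudes converge and are universal. Take a
function $F$ with $F(0)=0$ and Lipschitz constant at most $1$, and set
\begin{equation*}
 \mathcal A=\sigma_N\av{F(\cL_N/\sigma_N)}/(\rho N)\,.
\end{equation*}
We first prove that $\mathcal A$ becomes independent of $L$ and $\mu$
when $N\to\infty$ and $\rho N/\sigma_N\to0$. We adapt Doeblin's
splitting for Markov chains \cite{Lindvall}, with time scales in the
role of the steps of the chain. At each scale we remove a fixed amount
of the losses whose statistics does not involve $L$ or $\mu$. (A
different decoupling of scales, for conditioned FBM, is used in
Ref.~\cite{HN}.)

Divide a long window $(0,T_1]$ into cells of length $T$, a multiple of
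$N$. A \textit{weight of scale $T$} is a random function $0\le w\le1$
which is constant on each cell and is determined there by the noise
preceding the cell. Divide the window also into intervals $I$ of length
$N$, with losses $Z_I$, and define
\begin{align*}
 \mathsf m(w)&=\frac1{\rho T_1}\sum_I\av{w_IZ_I},\\
 \mathsf a(w)&=\frac1{\rho T_1}\sum_I\av{w_I\,\sigma_NF(Z_I/\sigma_N)}.
\end{align*}
Then $\mathsf m(1)=1$, $\mathsf a(1)=\mathcal A$ and
$|\mathsf a(w)|\le\mathsf m(w)$.

Fix a small $\delta>0$. We claim that there is a $\theta\in(0,\delta]$
with the following property. Let $T=JT'$, where $J$ is a multiple of
$4$, $T'$ is a multiple of $N$, and both are large enough in terms of
$\delta$. Let $\rho T\le\sigma_T$. Then for every weight $w$ of scale
$T$ with $\mathsf m(w)\ge2\delta$ there is a weight $w'$ of scale $T'$
such that
\begin{equation}\label{step}
\begin{aligned}
 \mathsf m(w)-\mathsf m(w')&=\theta+O_\delta(J^{d-1/2})\,,\\
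 \mathsf a(w)-\mathsf a(w')&=\theta\gamma+O_\delta(J^{d-1/2})\,,
\end{aligned}
\end{equation}
where $\gamma$ does not depend on $L$, $\mu$ or $w$. Note that
$\rho T\le\sigma_T$ implies $T\lesssim N_L$ and
$\mu T\le\sigma_T\lesssim L$, by Eqs.~(\ref{sigma}) and (\ref{mean}).

To prove the claim, measure time from the start of a cell. Call the cell
\textit{good} if $\Xi_T\le R$ and $y_0\le R\sigma_T$, a condition on the
past only. For $0<t\le T$ we have $W_k(0)\le2W_{k+T}(t)$, so
Eqs.~(\ref{palm}) and (\ref{theta}) give
$\av{x_t\Theta_j}\lesssim\rho(\sigma_j/j+a_j\sqrt T)$. Summing over $j$,
we find $\av{x_t\Xi_T}\lesssim\rho$. If $x_t>0$, then $y_0\le S((s,t])$
for some $0\le s<t$. Also
$U_s=\sum_{k<s}a_k(\varepsilon_1+\dots+\varepsilon_{s-k})$, so
$|U_s|\le2A_TW_T(t)$ for $s\le t$. Hence
$y_0\le\mu T+\Xi_T\sigma_T+4A_TW_T(t)$ when $x_t>0$, and
$\av{x_ty_0}\lesssim\rho\sigma_T$.

By Markov's inequality we can now fix $R=R(\delta)\ge1$ so that cells
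which are not good carry at most a fraction $\delta$ of the mean loss.
Let $P$ be the average over cells of $\av{w1_{\rm good}}$. As
$\mathsf m(w)\ge2\delta$, the Cauchy--Schwarz inequality gives
$(\delta\rho T)^2\le P\av{\cL_T^2}$. By Eq.~(\ref{mom}),
\begin{equation}\label{good}
 \Pr(\text{good})\ge P\gtrsim\delta^2\rho T/\sigma_T\,.
\end{equation}

In the second half of the cell we run a \textit{reference} queue. It has
no lower wall, its input is $u_j-2R\sigma_T/T$, and its free space at
time $T/2$ is $2R\sigma_T+\hat U_{T/2}-U_{T/2}$. Its losses are
increasing functions of $\varepsilon_1,\dots,\varepsilon_T$ alone, and
do not involve $L$ or $\mu$. In a good cell
$|v_j|\le\Theta_j\le2R\sigma_T/T$ for $j>T/2$. Moreover
$y_{T/2}\le y_0+\hat S_{T/2}-S_{T/2}$, which is at most the free space
of the reference. Hence in a good cell the true loss is at least the
reference loss at every step, and the two inputs differ by at most
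$5R\sigma_T/T$.

Divide the second half of the cell into subcells of length $T'$, with
reference losses $Z^r_i$. \textit{Select} subcell $i+1$ if $Z^r_i>0$.
Let $Q$ be the mean total reference loss in the selected subcells. Let
$Q\gamma$ be the mean sum of $\sigma_NF(Z^r_I/\sigma_N)$ over the
intervals $I$ in them. This defines $\gamma$, which indeed does not
depend on $L$, $\mu$ or $w$.

We need the bound $Q\ge c_\delta\sigma_T$, with $c_\delta>0$ independent
of $J$. Let sums over $i$ run over the subcells of $(T/2,3T/4]$. Then
\begin{align*}
 \sum\nolimits_i\av{Z_i^r}
 &\ge\av{(U_{3T/4}-\hat U_{T/2}-3R\sigma_T)_+}\ge c_\delta\sigma_T\,,\\
 \sum\nolimits_i\av{(Z_i^r)^2}
 &\le J\av{\cL_{T'}^2}/\Pr(\text{good})
 \lesssim\delta^{-2}\sigma_T\sigma_{T'}\,.
\end{align*}
In the first line, the noise in $(T/2,3T/4]$ contributes a term with
variance $\asymp\sigma_T^2$, which is asymptotically Gaussian by
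Lindeberg's theorem. The remainder is independent of it and has norm
$\lesssim R\sigma_T$. The second line uses the independence of the
reference from the past, its domination in good cells, and
Eqs.~(\ref{mom}) and (\ref{good}). The Cauchy--Schwarz inequality now
gives $\sum_i\Pr(Z^r_i>0)\ge c_\delta\sigma_T/\sigma_{T'}$.

If $Z_i^r>0$, then $Z^r_{i+1}$ is at least the positive part of the
smallest reference input accumulated from a time in subcell $i$ to the
end of subcell $i+1$. This is an increasing function. Its mean is
$\gtrsim\sigma_{T'}$ by the same Gaussian argument, because the drift
contributes at most $4R\sigma_T/J\le\sigma_{T'}$ for large $J$. The
Harris inequality gives
$Q\gtrsim\sigma_{T'}\sum_i\Pr(Z_i^r>0)\ge c_\delta\sigma_T$, as
required.

Next we check that, in a good cell, the true and reference losses almost
coincide on selected subcells. Both queues are full at some time in the
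preceding subcell. By Eq.~(\ref{path}), the excess of the true loss is
then at most $10R\sigma_T/J$ plus the term $\cL^e_{2T'}$ of these two
subcells. The true queue overflows in the preceding subcell, which has
probability $\lesssim\rho T'/\sigma_{T'}$ by Eq.~(\ref{mom}). For large
$J$ we have $2\mu T'\le L/2$, so the drift term in Eq.~(\ref{empty})
vanishes. The mean excess per cell is therefore
\begin{equation}\label{excess}
 \lesssim J\Bigl(\frac{\rho T'}{\sigma_{T'}}\frac{R\sigma_T}{J}
 +\frac{\sigma_{T'}^3}{L^2}\Bigr)\lesssim\rho T\,RJ^{d-1/2}\,.
\end{equation}
Here we used $\sigma_T/\sigma_{T'}\lesssim J^{1/2+d}$ and
$\sigma_{T'}^3/L^2\lesssim L(T'/N_L)^{3/2}\lesssim\rho T'J^{-1/2}$. As
$F$ is 1-Lipschitz and the true loss dominates at every step, the same
bound holds for the change in $\sum_I\sigma_NF(Z_I/\sigma_N)$.

We have shown that $PQ\ge c_\delta\rho T$. Take
$\theta=\min\{\delta,c_\delta\}$, put $\lambda=\theta\rho T/(PQ)\le1$,
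and define
\begin{equation*}
 w'=w\,(1-\lambda\,1_{\rm good}1_{\rm selected})\,.
\end{equation*}
This is a weight of scale $T'$. The reference is independent of
$w1_{\rm good}$, so Eq.~(\ref{excess}) gives Eq.~(\ref{step}).

We now apply Eq.~(\ref{step}) $r=\lfloor(1-3\delta)/\theta\rfloor$
times, starting from $w=1$ and using the scales
$T_1=J^rN,J^{r-1}N,\dots,JN$. We choose $J$ so large that each error is
below $\delta/r$. All the steps are allowed when $N$ is large and
$\rho N/\sigma_N\le J^{-r}$. The final weight has
$\mathsf m\le5\delta$, and therefore
\begin{equation}\label{forget}
 |\mathcal A-\theta(\gamma_1+\dots+\gamma_r)|\le6\delta\,.
\end{equation}
The sum does not involve $L$ or $\mu$, and $\delta$ is arbitrary. This
proves the asserted independence.

It remains to evaluate $\mathcal A$ in one convenient case. Assume from
now on that $\sigma_n$ is regularly varying with index $H$, i.e.\
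$\sigma_{\lfloor sn\rfloor}/\sigma_n\to s^H$ for all $s>0$. By Davydov's
invariance principle \cite{Davydov:70}, $X_{\lfloor sN\rfloor}/\sigma_N$
then converges weakly, as a process, to FBM with index $H$. Take $\mu=0$
and $L=\Lambda\sigma_N$, with $\Lambda$ fixed.

A queue started empty at time $-bN$ merges with the stationary one
before time $0$, with a probability whose lower limit as $N\to\infty$
tends to $1$ as $b\to\infty$. Its loss in $(0,N]$ is a difference of two
expressions of the form (\ref{tv}). These are continuous functionals in
the uniform norm at any continuous path, since only a bounded number of
intervals can contribute. Hence $\cL_N/\sigma_N$ converges in law, and
its moments converge by Eq.~(\ref{mom}). So $\mathcal A$ tends to a
number depending only on $F$, $H$ and $\Lambda$. Also
$\rho N/\sigma_N\lesssim\Lambda^{1-1/(d+1/2)}$, which vanishes as
$\Lambda\to\infty$. By Eq.~(\ref{forget}) these numbers converge as
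$\Lambda\to\infty$, and their limit is the limit of $\mathcal A$ for all
$L$ and $\mu$ in the critical regime.

We apply this to multiples of $F(z)=\min\{z,z_0\}^q$ and let
$z_0\to\infty$. The truncation error is controlled by the $(q+1)$th
moment in Eq.~(\ref{mom}). This gives our second main result: as
$N\to\infty$ and $\rho N/\sigma_N\to0$, in any manner,
\begin{equation}\label{univ}
 \frac{\av{\cL_N^q}}{\rho N\sigma_N^{q-1}}\to c_q(H)\,,\qquad
 \frac{\chi_N}{\sigma_N}\to c_2(H)\,.
\end{equation}
The constants $0<c_q(H)<\infty$ depend on neither the noise distribution
nor the details of the kernel.

The amplitude cancels from the temporal correlation function. By
stationarity, $2\av{\delta\cL_N(0)\delta\cL_N(M)}=
\av{\delta\cL^2_{M+N}}+\av{\delta\cL^2_{M-N}}-2\av{\delta\cL_M^2}$.
In the limit of Eq.~(\ref{univ}), with $M/N\to s\ge1$, we thus find
\begin{equation}\label{R2}
 R_2(N,M)\to\tfrac12\bigl[(s+1)^{1+H}+(s-1)^{1+H}\bigr]-s^{1+H}.
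\end{equation}
For large $s$ the right side is $\frac12H(1+H)s^{H-1}$ to leading order.
Critical losses therefore have the correlation function of fractional
Gaussian noise with the Hurst exponent $(1+H)/2$, although they are far
from Gaussian. For $H>\frac12$ their correlations decay with half the
exponent, $2-2H$, of the traffic that causes them.

The constant $c_2(\frac12)$ can be read off from independent arrivals.
There Eq.~(\ref{lower}) is an equality, and Eq.~(\ref{path}) gives
$\sum_{k\le n}f_k=\langle\hat X_n\rangle+O(\rho n)\simeq
\sqrt{2/\pi}\,\sigma_n$. Summing over $n$, we get
$c_2(\frac12)=\frac43\sqrt{2/\pi}$, while Eq.~(\ref{R2}) has the tail
$\frac38(N/M)^{1/2}$. These are exactly the critical laws of
Ref.~\cite{YLSC}. They now hold for every kernel in Eq.~(\ref{traffic})
which is summable, and for every noise with finite moments.

Our results have some limits. We have no closed form for $c_q(H)$ when
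$H>\frac12$. Equation (\ref{R2}) is a limit at fixed $M/N$; for
arbitrary ratios in the critical regime we have the two-sided bounds
(\ref{orders}). The proofs do not cover the free-flow side $\mu<0$,
negatively correlated traffic, or protocols that reject an overflowing
packet as a whole. The last two destroy the monotonicity on which the
argument rests.

In conclusion, the critical loss statistics of the random-walk model is
the $H=\frac12$ member of a family of universality classes labeled by
the Hurst exponent of the traffic. An overflow no longer erases the
past, yet the correlation functions keep their product form up to
constants, and their normalized limit (\ref{R2}) is explicit. Long
memory makes the bursts of loss larger and their correlations more
persistent. Equations (\ref{main}), (\ref{univ}) and (\ref{R2}) can
serve as the single-node input for models of congestion in networks
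carrying self-similar traffic.

\end{document}
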